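\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\title{An Exchange Argument for Platform-Mediated Competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform matches individuals with firms that compete for their attention. The main comparative statics result of \citet{vs} says that when one firm's marginal payoff rises, that firm is matched with more individuals and every lower-ranked firm with fewer. I give a short proof that uses one concavity inequality and no first-order conditions. The original argument takes place among threshold matchings in which no two firms have the same matching set. Two examples show that the statement is false if either restriction is simply dropped. I prove the result in that setting, including corner solutions and non-differentiable payoffs, and then extend it to firms with identical matching sets and to multiple optima.
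\end{abstract}

A cable operator that adds a channel to a package gives that channel new viewers, and dilutes the attention enjoyed by the channels already there. If the operator comes to value one channel's audience more highly, it can respond in two ways. It can carry the channel more widely, and it can carry other channels less widely. The welfare effects of a merger depend on which viewers experience which response.

\citet{vs}, henceforth VS, answers this question in a model of many-to-many matching.\footnote{All references are to the arXiv version of November 2020. That version links to a later draft, which I have not seen.} Rank the firms from the highest type to the lowest, and suppose that their payoffs are concave and that competition hurts them. Proposition 2 of VS states that if the marginal payoff of firm $k$ rises and the ranking is preserved, then the matching set of $k$ grows and that of every firm $j>k$ shrinks. The proof passes sign information along a system of first-order conditions, through several cases that depend on which firms expand and which contract.

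This paper gives a simpler proof. Take the difference between the new and the old optimal matching. By concavity, any part of this difference that moves sizes and match qualities in the same directions as the whole must raise the match quality of firm $k$. Such parts are easy to build, because the firms above a given firm are affected by the remaining firms only through one number. Building one at $k$, and one at each lower firm, gives the result.

Some care is needed about what is being proved. The argument in VS relies on two premises that are not repeated in the statement: optimal matchings have a threshold structure, and no two firms have the same matching set. The first is asserted in Proposition 1 of VS. The second is assumed in the text, with a footnote suggesting that it can be removed. \emph{Without these premises the statement is false.} In Example \ref{ex:split} no optimal matching has a threshold structure after the change, contrary to Proposition 1 of VS, and firm $k$ loses individuals. In Example \ref{ex:pool} a lower firm shares the matching set of $k$ and expands along with it. I therefore prove the full conclusion under the two premises (Proposition \ref{prop:main}). I also prove a corrected form of the first premise (Proposition \ref{prop:threshold}), and show that when the second fails, only firms that initially share the matching set of $k$ can be exceptions (Proposition \ref{prop:general}). No result of VS is used.

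The model descends from \citet{gp}, who study threshold matchings without within-group externalities. The only earlier proof of the comparative statics result that I know is the one in VS. The technique of exchanging a sign-compatible, or conformal, part of the difference between two optima is not mine. Conformal vectors go back to \citet{rock}. They are used for the comparative statics of network flows by \citet{gv}, and of general separable convex programs by \citet{ggz}; see also \citet{quah} for a related use of concavity. My contribution to the proof is the choice of vectors to exchange. Example \ref{ex:split} reflects a tension between sorting and equalizing under concave payoffs, which \citet{kw} study in many-to-one matching.

Section \ref{sec:model} sets out the model and gives the main proof. Section \ref{sec:extension} treats identical matching sets and multiple optima, and Section \ref{sec:applications} draws two consequences. The examples are in the Appendix.

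\section{The basic model}\label{sec:model}

The setting is that of Section 1.4 of VS. There are firms $1,\dots,N$ and a unit mass of individuals $t\in[0,1)$, with no horizontal differentiation. Each side is listed from the top of its supermodular order to the bottom. The words ``increasing'' and ``decreasing'' are meant weakly, and null sets of individuals are ignored.

\subsection{Payoffs}

A matching assigns to each individual, measurably, a set of firms $s(t)$. An individual who has $n$ firms is worth $h_n$ to each of them, where $h_1\ge\dots\ge h_N\ge0$. For convenience put $h_0=h_1$. The platform maximizes
\begin{equation}\label{eq:objective}
\sum_{j=1}^N U_j(x_j)+\int_0^1 u(t,|s(t)|)\,dt,
\qquad\text{where}\quad
x_j=\int_{\{t\,:\,j\in s(t)\}}h_{|s(t)|}\,dt
\end{equation}
is the \textit{quality} of the matching set of firm $j$. Each $U_j$ is continuous and concave on $[0,h_1]$, and each $u(\cdot,n)$ is integrable. In the notation of VS, $U_j=U^F(v^F_j,\cdot)$ and $u(t,\cdot)=U^I(v^I_t,\cdot)$.

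\vspace{3mm}
\noindent\textbf{Supermodularity.} Each $U_j-U_{j+1}$ is increasing, and each $g_n(t)=u(t,n)-u(t,n-1)$ is decreasing in $t$. I call Supermodularity \textit{strict} if each $g_n$ is strictly decreasing.

\subsection{Optimal matchings}

A \textit{threshold matching} gives each firm $j$ the individuals $[0,m_j)$, for some $m$ in
\[
D=\{m\in\mathbb R^N:1\ge m_1\ge\dots\ge m_N\ge0\}.
\]
Firms $i$ and $j$ are \textit{pooled} if $m_i=m_j$. Put $m_{N+1}=0$ and $\delta_n=h_{n-1}-h_n\ge0$. The individuals in $[m_{n+1},m_n)$ have exactly $n$ firms, so the quality of firm $j$ is
\begin{equation}\label{eq:quality}
x_j(m)=\sum_{n\ge j}h_n(m_n-m_{n+1})=h_jm_j-c_j(m),
\qquad c_j(m)=\sum_{n>j}\delta_nm_n .
\end{equation}
The number $c_j(m)$ is the congestion created by the firms below $j$. I regard $x_j$ and $c_j$ as linear functions on all of $\mathbb R^N$. Up to a constant, the platform's payoff is
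\begin{equation}\label{eq:W}
W(m)=\sum_{j=1}^N\big[U_j(x_j(m))+G_j(m_j)\big],
\qquad G_j(r)=\int_0^r g_j(t)\,dt .
\end{equation}
Each $G_j$ is continuous and concave. Under strict Supermodularity each is strictly concave, and $W$ has exactly one maximizer on $D$.

A threshold matching that is optimal among all matchings in particular maximizes $W$ on $D$, and this is all that the main proof uses. The rest of this subsection gives a condition under which the optimum is a threshold matching.

\begin{lemma}\label{lem:linear}
Let the $U_j$ be differentiable. A matching $s$, with marginal values $b_j=U_j'(x_j)$, is optimal if and only if for almost every $t$ the set $s(t)$ maximizes
\[
L(t,S)=u(t,|S|)+h_{|S|}\sum_{j\in S}b_j .
\]
If the $U_j$ are strictly concave, all optimal matchings have the same qualities.
\end{lemma}
\begin{proof}
Moving to a matching $s'$ with qualities $x'$ changes (\ref{eq:objective}) by
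\[
\int_0^1\big[L(t,s'(t))-L(t,s(t))\big]dt-R,
\qquad R=\sum_j\big[U_j(x_j)+b_j(x_j'-x_j)-U_j(x_j')\big]\ge0 .
\]
This gives sufficiency. If the condition fails, some set $S$ improves $L$ by at least some $\gamma>0$ for a positive mass of individuals. Giving $S$ to a mass $\varepsilon$ of them gains at least $\gamma\varepsilon-o(\varepsilon)$, so $s$ is not optimal. Finally, under strict concavity $R>0$ unless $x'=x$.
\end{proof}

\begin{proposition}\label{prop:threshold}
Let the $U_j$ be differentiable, and let $s$ be an optimal matching whose marginal values $b_j$ are distinct. Then some threshold matching is optimal. If Supermodularity is strict and $h_N>0$, then $s$ is itself a threshold matching.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:linear}, an individual with $n$ firms has the $n$ with the highest marginal values, unless $h_n=0$. In that case we may reassign those $n$ firms to the individual without changing any payoff. If $j<l$ and $b_j<b_l$, then firm $l$ has every individual that $j$ has. Hence $x_l\ge x_j$ and $b_l\le U_l'(x_j)\le b_j$, a contradiction. So $b_1>\dots>b_N$, and firm $j$ is matched with $A_j=\{t:|s(t)|\ge j\}$.

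Let $m_j$ be the mass of $A_j$. The threshold matching $m$ has the same qualities as $s$, and changes the individual-side payoff by $\sum_j[G_j(m_j)-\int_{A_j}g_j]$. Each term is non-negative because $g_j$ is decreasing. Under strict Supermodularity it is zero only if $A_j=[0,m_j)$.
\end{proof}

Marginal values are always distinct when the $U_j$ are affine with distinct slopes. Under strict concavity they can be tied, and this is the case that the proof of Proposition 1 in VS overlooks.

\subsection{Comparative statics}

\noindent\textbf{Increasing differences change.} The payoff $U_k$ is replaced by a continuous concave function $\tilde U_k$ such that $\tilde U_k-U_k$ is increasing. The resulting objective (\ref{eq:W}) is denoted $\tilde W$.
\vspace{3mm}

The following is Proposition 2 of VS, with the premises of its proof made explicit. That proof also uses Supermodularity in its strict form, which here means strict concavity of the $G_j$.

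\begin{proposition}\label{prop:main}
Let the $G_j$ be strictly concave. Let $m$ and $\tilde m$ be the optimal threshold matchings before and after an increasing differences change for firm $k$, and suppose that neither pools any two firms. Then $\tilde m_k\ge m_k$, and $\tilde m_j\le m_j$ for all $j>k$.
\end{proposition}
\begin{proof}
Let $d=\tilde m-m$, which we may assume is non-zero. Write $c_j$ for $c_j(d)$, so that $c_{j-1}=\delta_jd_j+c_j$. Call $z\in\mathbb R^N$ \textit{conformal} if, for each $i$, the number $z_i$ is zero or has the sign of $d_i$, and $x_i(z)$ is zero or has the sign of $x_i(d)$.

\vspace{2mm}
\textit{Claim 1. Every conformal $z\ne0$ has $x_k(z)>0$.}
Let $m'=m+\varepsilon z$ and $m''=\tilde m-\varepsilon z$, with $\varepsilon>0$ small. The numbers $m_i'$ and $m_i''$ lie between $m_i$ and $\tilde m_i$ and have the same sum as these, and likewise for the qualities. Since no firms are pooled, $m',m''\in D$. Applying concavity to each term of (\ref{eq:W}) gives
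\[
W(m')+W(m'')\ge W(m)+W(\tilde m).
\]
As $m$ is the unique maximizer of $W$, it follows that $W(m'')>W(\tilde m)$. But $\tilde W(m'')\le\tilde W(\tilde m)$, and $\tilde W-W$ is an increasing function of $x_k$. So $x_k(m'')<x_k(\tilde m)$, which proves the claim.

\vspace{2mm}
I apply Claim 1 to vectors that rescale $d$ separately above and below a firm $j$:
\begin{equation}\label{eq:z}
z=(\alpha d_1,\dots,\alpha d_{j-1},\,d_j,\,\beta d_{j+1},\dots,\beta d_N),
\quad \alpha,\beta\ge0,\quad \alpha c_{j-1}=\delta_jd_j+\beta c_j .
\end{equation}
The last condition says that $c_{j-1}(z)=\alpha c_{j-1}$. By (\ref{eq:quality}), therefore, $x_i(z)=\alpha x_i(d)$ for $i<j$ and $x_i(z)=\beta x_i(d)$ for $i>j$. To see that $z$ is conformal we need only check $x_j(z)=h_jd_j-\beta c_j$.

\vspace{2mm}
\textit{Claim 2. $d_k\ge0\ge c_k$.}
Suppose $d_kc_k>0$. Take $j=k$ and $\beta=h_kd_k/c_k$. Since $d_k$, $c_k$ and $c_{k-1}$ have the same strict sign, (\ref{eq:z}) has a solution $\alpha\ge0$. Then $z$ is non-zero and conformal with $x_k(z)=0$, contrary to Claim 1. So $d_kc_k\le0$. Claim 1 applied to $d$ itself gives $h_kd_k>c_k$, and these two inequalities force $d_k\ge0\ge c_k$.

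\vspace{2mm}
\textit{Claim 3. If $j>k$ and $c_{j-1}\le0$, then $d_j\le0$ and $c_j\le0$.}
Suppose not. Since $\delta_jd_j+c_j\le0$, either $d_j>0\ge c_j$ or $c_j>0>d_j$, and $c_j=0$ is possible only if $\delta_j=0$. So $\delta_jd_j+\beta c_j=0$ for some $\beta\ge0$, and (\ref{eq:z}) holds with $\alpha=0$. The terms $h_jd_j$ and $-c_j$ of $x_j(d)$ do not have opposite signs, so $z$ is conformal. But $z\ne0$ and $x_k(z)=\alpha x_k(d)=0$, contrary to Claim 1.

\vspace{2mm}
Starting from Claim 2, apply Claim 3 to $j=k+1,\dots,N$ in turn.
\end{proof}

The corner cases $m_1=1$ and $m_N=0$ need no separate treatment. The first of these, in which no individual is excluded, is the one on which the welfare analysis in VS relies.

\section{Extension: pooled firms and multiple optima}\label{sec:extension}

Strictness and the absence of pooling can both be removed by reducing to Proposition \ref{prop:main}. Its proof used nothing about the $G_j$ except strict concavity, so it applies to any program of the form (\ref{eq:W}) with that property.

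\begin{proposition}\label{prop:general}
Consider an increasing differences change for firm $k$. For every maximizer $m$ of $W$ on $D$ there is a maximizer $\tilde m$ of $\tilde W$ on $D$ such that
\begin{equation}\label{eq:conclusion}
\tilde m_k\ge m_k,\qquad\text{and}\qquad \tilde m_j\le m_j\ \text{ whenever }m_j<m_k .
\end{equation}
Under strict Supermodularity both maximizers are unique.
\end{proposition}
\begin{proof}
In the first two steps let the $G_j$ be strictly concave, so that maximizers are unique.

\textit{Step 1. The pools do not change.} Suppose $m$ and $\tilde m$ divide the firms into the same pools. Restrict both problems to vectors that are constant on each pool. By the first expression in (\ref{eq:quality}), a pool then acts as a single firm, whose $h$ is that of its last member and whose $U$ and $G$ are the sums over its members. Proposition \ref{prop:main} gives (\ref{eq:conclusion}).

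\textit{Step 2. The pools may change.} For $\theta\in[0,1]$ let $m(\theta)$ maximize $(1-\theta)W+\theta\tilde W$. As the unique maximizer of a jointly continuous function on a fixed compact set, it is continuous in $\theta$. Raising $\theta$ is an increasing differences change for $k$, so Step 1 applies to any two values of $\theta$ that have the same pools.

Suppose $m_k(\cdot)$ ever falls below $m_k(0)$. It then passes through infinitely many lower levels, and we record the first $\theta$ at which it reaches each. There are finitely many ways to form pools, so two recorded values $\theta<\theta'$ have the same pools. But $m_k(\theta')<m_k(\theta)$, contrary to Step 1. Hence $m_k(\theta)\ge m_k(0)$ for all $\theta$.

Now suppose $m_j(0)<m_k(0)$ and $m_j(1)>m_j(0)$. Record the first $\theta$ at which $m_j(\cdot)$ reaches each level strictly between $m_j(0)$ and $\min\{m_j(1),m_k(0)\}$. Again two recorded values $\theta<\theta'$ have the same pools. They satisfy $m_j(\theta)<m_k(0)\le m_k(\theta)$ and $m_j(\theta')>m_j(\theta)$, contrary to Step 1.

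\textit{Step 3. Weak concavity.} I use a standard perturbation. Given $m$ and $\eta>0$, replace each $G_j(r)$ by $G_j(r)-\eta(r-m_j)^2$ in both problems. Then $m$ still solves the old problem, and by Step 2 the solution $\tilde m^\eta$ of the new one satisfies (\ref{eq:conclusion}). Any limit point of $\tilde m^\eta$ as $\eta\to0$ maximizes $\tilde W$ and satisfies (\ref{eq:conclusion}).
\end{proof}

If the unrestricted problem (\ref{eq:objective}) has a threshold solution before and after the change, then $m$ and $\tilde m$ are optimal among all matchings. The requirement in VS that the change preserve the order of the firms matters only here, since it allows Proposition \ref{prop:threshold} to be applied to both problems with the same labels.

\section{Applications}\label{sec:applications}

I record two consequences, corresponding to Corollary 3 and Lemma 4 of VS. Assume strict Supermodularity, and that the platform chooses the optimal threshold matching.

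\subsection{Individual matching sets}

Seen from the side of individuals, the result needs no exception for pooled firms.

\begin{corollary}
After an increasing differences change for firm $k$, every individual who was matched with $k$ keeps $k$ and gains no new firm.
\end{corollary}
\begin{proof}
If $t<m_k$ then $t<\tilde m_k$. If in addition $t\ge m_j$, then $m_j<m_k$, so $t\ge\tilde m_j$ by (\ref{eq:conclusion}).
\end{proof}

\subsection{Horizontal mergers}

A merger with cost synergies raises the marginal payoffs of several firms at once.

\begin{corollary}
Suppose that each firm in a set $C$ undergoes an increasing differences change, and let $k=\max C$. Then $\tilde m_j\le m_j$ whenever $m_j<m_k$.
\end{corollary}
\begin{proof}
Make the changes one at a time, in decreasing order of index. By (\ref{eq:conclusion}) and induction, the firm about to be changed always has a set of mass at least $m_k$, while firm $j$ always has one of mass at most $m_j$.
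\end{proof}

\section*{Appendix}
\appendix

\section{Two counterexamples}

In both examples $N=2$ and $k=1$. Firm payoffs are smooth, increasing and concave, and $h_1>h_2>0$. Supermodularity is strict, and the change preserves the order of the firms. So every hypothesis in the printed statement of Proposition 2 of VS holds. Optimality is among all matchings.

\begin{example}[The threshold structure fails and firm $k$ shrinks]\label{ex:split}
Let $(h_1,h_2)=(12,4)$, $U_j(x)=v_jx-x^2/2$, and $u(t,n)=wn$ with $w=44-8t$. Let $v_2=12$, and let $v_1$ rise from $18$ to $22$.

Before the change, the threshold matching $m=(1,\frac12)$ has qualities $(8,2)$ and marginal values $(10,10)$. The function $L$ of Lemma \ref{lem:linear} equals $0$ for the empty set, $w+120$ for either firm alone, and $2w+80$ for both. Having both is best for $t<\frac12$, and having one is best for $t>\frac12$, so $m$ is optimal. It is the only optimum, because every optimum has the same qualities and the individuals $t<\frac12$ already supply all of $x_2=2$.

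After the change, give a mass $\frac{11}{12}$ to firm 1 alone and the rest to firm 2 alone. The qualities are $(11,1)$ and the marginal values are $(11,11)$. Now $L$ equals $w+132$ for one firm and $2w+88$ for both, so one firm is strictly best for all $t>0$. By Lemma \ref{lem:linear} this matching is optimal, and every optimum gives the firms disjoint sets of masses $\frac{11}{12}$ and $\frac1{12}$. None is a threshold matching, and the matching set of firm 1 has strictly shrunk.
\end{example}

\begin{example}[A firm pooled with $k$ expands]\label{ex:pool}
Let $(h_1,h_2)=(4,3)$ and $U_j(x)=v_jx$. Let $u(t,n)$ equal $0$, $4w$ and $5w$ for $n=0,1,2$, where $w=10-20t$ is the virtual value of a valuation that is uniform on $[0,10]$. Let $v_2=5$, and let $v_1$ rise from $6$ to $7$.

Here $L$ equals $4(w+v_j)$ for firm $j$ alone and $5(w+a)$ for both, where $a=\frac35(v_1+5)$. The change raises $a$ from $6.6$ to $7.2$, so $a>v_1>v_2$ in both problems. An individual therefore gets both firms if $w>-a$, and neither if $w<-a$. The unique optimum is the threshold matching with $m_1=m_2=(10+a)/20$. The mass of the matching set of firm 2 rises from $0.83$ to $0.86$.
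\end{example}

\end{document}
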